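\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\parskip\smallskipamount

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Closed Forms for Gessel Walks Between Arbitrary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gessel's formula gives, as a single hypergeometric term, the number of quarter plane walks
with steps $\leftarrow,\rightarrow,\swarrow,\nearrow$ from the origin to itself. We determine
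all pairs of a starting point and an endpoint for which the number of such walks is a finite sum
of hypergeometric terms, and how many terms are needed. One term suffices only in Gessel's case.
We also prove the formula conjectured by Petkov\v sek and Wilf for walks ending on the vertical
axis, and we settle a conjecture made by Gessel in 2013.
\end{abstract}

\maketitle

\section{Introduction}

A Gessel walk is a walk in $\N^2$ with steps from
$\{\leftarrow,\rightarrow,\swarrow,\nearrow\}$. Let $f(n;u,v)$ be the number of Gessel walks of
length~$n$ from $u$ to~$v$, and put
\[
  G(u,v):=\sum_{n\geq0}f(n;u,v)\,t^n,\qquad z:=t^2 .
\]
All walks from $u$ to $v$ have lengths of the same parity $\epsilon\in\{0,1\}$, so the sequence
of interest is $g(n):=f(2n+\epsilon;u,v)$. We identify sequences that agree for all large~$n$.
A \emph{hypergeometric term} is a complex sequence $h$ for which $h(n+1)/h(n)$ is a rational
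function, and a \emph{closed form} is a finite sum of hypergeometric terms. The \emph{order} of
a sequence is the least order of a homogeneous linear recurrence with polynomial coefficients
that it satisfies.

For the origin $o=(0,0)$, Gessel conjectured, and Kauers, Koutschan and Zeilberger~\cite{KKZ}
proved, that
\begin{equation}\label{gessel}
  f(2n;o,o)=16^n\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n},\qquad (a)_n:=a(a+1)\cdots(a+n-1).
\end{equation}
Bostan and Kauers~\cite{BK} then showed that the complete generating function of the walks
starting at~$o$ is algebraic. Further proofs of both results are due to Bostan, Kurkova and
Raschel~\cite{BKR}, to Bousquet-M\'elou~\cite{BM1}, and to Bernardi, Bousquet-M\'elou and
Raschel~\cite{BBR}, who also determined the starting points for which the functional equation
decouples. Budd~\cite{Budd} obtained \eqref{gessel} from an enumeration of walks by winding angle.

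These results do not say how far \eqref{gessel} extends. For any one sequence with a known
recurrence, an algorithm decides whether there is a closed form~\cite{PWZ}. In this way
Bousquet-M\'elou~\cite{BM2} found closed forms for a few endpoints of the related walks in three
quadrants. For Gessel walks, Petkov\v sek and Wilf~\cite{PW} conjectured a closed form for all
endpoints $(0,k)$, and observed that there seems to be none for $(1,0)$. Sun~\cite{Sun} proved
two of their other conjectures, in which the endpoint moves with the length. As far as we know,
the one for $(0,k)$ has remained open.

Our main result answers the question for all pairs of points. Call $\{(0,j):j\geq0\}$ the
\emph{axis}, $\{(2j+1,j):j\geq0\}$ the \emph{slant}, and $\{(j,j):j\geq0\}$ the \emph{diagonal}.

\begin{thm}\label{main}
  The sequence $g$ has a closed form if and only if $u$ and $v$ are both on the axis or both on
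  the slant. The least number of hypergeometric terms needed is one if $u=v=o$, three if $u$ and
  $v$ are on the axis and both differ from~$o$, and two in the remaining cases.
\end{thm}

\begin{thm}\label{order}
  The order of $g$ is at most~$5$. It equals $5$ if neither $u$ nor $v$ is on the axis, the slant
  or the diagonal. For $u=o$, the order is $1$ if $v=o$, it is $2$ for every other $v$ on the
  axis or the slant, it is $3$ for $v=(1,1)$, and it is $4$ for all other~$v$.
\end{thm}

The conjecture of Petkov\v sek and Wilf also prescribes denominators and degrees. It holds as
they stated it.

\begin{thm}\label{pw}
  For every $k\geq1$ there are $A_k,B_k\in\Q[n]$, of degrees exactly $2k$ and $2k-2$, such that
  for all $n\geq0$
  \[
    f(2n;o,(0,k))=16^n\frac{(1/2)_n}{(k+2)_n}
    \left(\frac{(5/6)_n}{(k+5/3)_n}A_k(n)+\frac{(7/6)_n}{(k+4/3)_n}B_k(n)\right).
  \]
\end{thm}

Another extension of \eqref{gessel} was proposed by Gessel in 2013, see \cite[Section~6]{BKR}.
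Define the power series $p\in z\Q[[z]]$ and $P_k(p)$ by
\begin{equation}\label{zp}
  z=\frac{p(1+p)^3}{(1+4p)^3},\qquad
  (-1)^k(2k+1)z^k+2z^{k+1}G(o,(0,k))=\frac{(-p)^kP_k(p)}{(1+4p)^{3k+3/2}} .
\end{equation}
The conjecture is that $P_k$ is a polynomial of degree $3k+2$ with positive coefficients.
Its first half is true and its second half is false.

\begin{thm}\label{new}
  $P_k$ is a polynomial of degree $3k+2$. Its coefficient of $p^{3k}$ is
  $\frac13(-16k^4+112k^3+166k^2+38k+3)$, which is negative for all $k\geq9$.
\end{thm}

The plan is to split $g$ into three hypergeometric components and one component without closed
form. The difficulty is to decide, for all $u$ and $v$ at once, which components vanish. We do
this by continuing the generating function to the branch $p=-1$ over $z=0$, where its first
fractional terms are explicit expressions in binomial coefficients. No computer calculation is
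needed.

\section{The Cubic Equation}

This section recalls, with proofs, the solution for walks starting at~$o$. The invariants are
those of~\cite{BBR}, and the cubic equation and the use of its critical points come
from~\cite{BM1,BBR}. We only bring them into a convenient form.

\subsection{Invariants}

For $u=(i,j)$ let $Q_u(x,y):=\sum_{i',j'}G(u,(i',j'))x^{i'}y^{j'}$. Removing the last step of a
walk gives
\begin{equation}\label{kernel}
  KQ_u=x^{i+1}y^{j+1}-R_u(x)-S_u(y),\qquad K:=xy-t(1+y)(1+x^2y),
\end{equation}
where $R_u=t(Q_u(x,0)-Q_u(0,0))$ and $S_u=t(1+y)Q_u(0,y)$. For elements of
$\Q[[x,y,t]][1/(xyt)]$, write $A\doteq B$ if they agree after the substitution
$t=xy/((1+y)(1+x^2y))$, which cancels~$K$. An \emph{invariant} is a pair $(A,B)$ with
$A\in\Q[[x,t]][1/(xt)]$, $B\in\Q[[y,t]][1/(yt)]$ and $A\doteq B$. The invariants form an algebra
over $\F:=\Q((t))$.

\begin{lemma}\label{const}
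  If $(A,B)$ is an invariant, $A$ has no pole at $x=0$, and $B$ has no pole at $y=0$, then
  $A=B\in\F$.
\end{lemma}
\begin{proof}
  After multiplying by a power of $t$ and subtracting $A|_{x=0}$, we have $A\in x\Q[[x,t]]$ and
  $B\in\Q[[y,t]]$. Suppose they are not both zero. Let $d$ be the least total degree in $y,t$
  that occurs, with components $A_d(x)t^d$ and $\sum_{r\leq d}B_rt^ry^{d-r}$. Comparing
  coefficients of $y^d$ after the substitution gives $x^dA_d(x)=\sum_{r\leq d}B_rx^r$. The left
  side is divisible by $x^{d+1}$, so both sides vanish, a contradiction.
\end{proof}

Put
\begin{align*}
  \ell&:=1-2t(x+1/x), & \Lambda&:=(1-y)^2\bigl((1+y)^{-2}-4z/y\bigr),\\
  w_+&:=1-2t/x-2tR_o(x), & w_0&:=(1-y)/(1+y)+2tS_o(y).
\end{align*}
Direct substitution shows that $(\ell^2,\Lambda)$ is an invariant. So is $w:=(w_+,w_0)$, because
$R_o+S_o\doteq xy$. Let $\gamma:=w_0|_{y=0}=1+2zG(o,o)$.

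\subsection{Determining the cubic}

\begin{lemma}\label{cubic}
  With $p$ as in \eqref{zp}, let
  \[
    \alpha:=\frac{4p}{(1+4p)^{3/2}},\qquad \beta:=\frac{1+4p^2}{(1+4p)^{3/2}},\qquad
    \cR(w):=\frac{(w-\alpha)^2(w-\beta)}{w-\gamma}.
  \]
  Then $\gamma=2\alpha+\beta$, $\cR(w_+)=\ell^2$ and $\cR(w_0)=\Lambda$. The finite critical
  values of $\cR$ are $0$ and $(1\pm4t)^2$.
\end{lemma}
\begin{proof}
  We have $w_+-\gamma\in(t/x)\Q[[x,t]]^\times$ and $w_0-\gamma\in y\Q[[y,t]]^\times$. So
  $1/(w-\gamma)$ is an invariant with no pole at $x=0$ and a simple pole at $y=0$. Since
  $w_+=\ell+O(x)$, the series $\ell^2-w_+^2$ has no pole. By Lemma~\ref{const} there are
  $c_0,c_1\in\F$ such that $(\ell^2,\Lambda)=\cR(w)$ for
  \begin{equation}\label{R}
    \cR(w)=w^2+c_0+c_1/(w-\gamma).
  \end{equation}
  We take this as the definition of $\cR$ and recover $\alpha,\beta,p$ from it.

  The coefficients of $R_o$ and $S_o$ with respect to $t$ are polynomials, so we may evaluate and
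  differentiate at $x=\pm1$ and $y=1$. There $w_+(\pm1)=1\mp2t+O(t^3)$ and
  $\alpha:=w_0(1)\in z\Q[[z]]$ are distinct and differ from~$\gamma$. Also
  $w_+'(\pm1)=2t+O(t^3)$ and $w_0'(1)=-\frac12+O(z)$ are nonzero. As $\Lambda$ has a double zero
  at $y=1$, we get $\cR=(w-\alpha)^2(w-\beta)/(w-\gamma)$ for some~$\beta$, and \eqref{R} forces
  $\gamma=2\alpha+\beta$. As $\ell'(\pm1)=0$, the other two critical points of $\cR$ are
  $w_+(\pm1)$, with values $(1\mp4t)^2$.

  Define $p\in z\Q[[z]]$ by $\alpha/(\gamma-\alpha)=4p/(1+2p)^2$. Then $\alpha=4p\nu$ and
  $\beta=(1+4p^2)\nu$ with $\nu=1+O(z)$. The critical points solve
  $w(w-\gamma)^2=\alpha(\alpha-\gamma)^2$. Those other than $\alpha$, and their values, are
  \[
    \nu\Bigl(1+6p+4p^2\pm2\sqrt{p(1+p)(1+4p)}\Bigr)\quad\text{and}\quad
    \nu^2\Bigl((1+4p)^{3/2}\pm4\sqrt{p(1+p)^3}\Bigr)^2 .
  \]
  Comparing the sum and product of these values with those of $(1\pm4t)^2$ gives
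  $\nu^2((1+4p)^3\pm16p(1+p)^3)=1\pm16z$. Hence $\nu=(1+4p)^{-3/2}$, and $p$ satisfies~\eqref{zp}.
\end{proof}

\subsection{The three roots}\label{roots}

Define $x_1,x_2\in\ell^{-1}\Q[t][[\ell^{-1}]]$ by
\[
  x_1+\frac1{x_1}=\frac{1-\ell}{2t},\qquad x_2+\frac1{x_2}=\frac{1+\ell}{2t}.
\]
The map $\ell\mapsto-\ell$ exchanges them. The series $t/x_1$ and $t/x_2$ are units of
$\Q[z]((\ell^{-1}))$, congruent to $(1-\ell)/2$ and $(1+\ell)/2$ modulo~$z$. For
$\varphi\in\F((\ell^{-1}))$ we write $\varphi^+$ and $\varphi^-$ for its even and odd parts. Its
\emph{polar part} consists of the terms with positive powers of~$\ell$.

We identify $\F((x))$ with $\F((\ell^{-1}))$ by $x=x_1$, and $\F((y))$ with $\F((\ell^{-2}))$ by
$y=x_1x_2$. Since $(1/x_1,x_1x_2)$ is a zero of~$K$, this identifies $\Lambda$ with~$\ell^2$.
Therefore $w_+$, $w_-:=w_+(-\ell)$ and $w_0$ are the three roots of
\begin{equation}\label{cub}
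  (w-\alpha)^2(w-\beta)=\ell^2(w-2\alpha-\beta).
\end{equation}
By the implicit function theorem, $w_+/\ell$, $w_-/\ell$ and $w_0/\ell$ are power series over
$\Q$ in $\alpha/\ell$ and $\beta/\ell$. They are determined by their constant terms $1$, $-1$
and~$0$.

\section{Four Kinds of Sequences}

Write $\Q[z^{\pm1},\alpha,\beta]=\cO_\ev\oplus\cO_\od$, according to the parity of the degree in
$\alpha,\beta$. Thus $\cO_\ev\subseteq\Q(p)$ and $\cO_\od\subseteq\sqrt{1+4p}\,\Q(p)$. The
function $p$ has degree $4$ over $\C(z)$, and
\[
  \theta:=z\frac d{dz}=\frac{p(1+p)(1+4p)}{(1-2p)^2}\frac d{dp},\qquad
  1-16z=\frac{(1-2p)^3(1+2p)}{(1+4p)^3}.
\]
So our functions are branched only over $z=0,\frac1{16},\infty$. The points over $z=\infty$ are
$p=-\frac14$ and $p=\infty$. It follows that all branches of $\alpha$ and $\beta$ are bounded
for bounded~$z$, and are $O(|z|^{1/2})$ at infinity.

\subsection{Hypergeometric components}

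For $s\in\{0,\frac13,\frac23\}$ and $k\geq0$ let
\[
  h_{s,k}(n):=16^n\frac{(1/2)_n(1/2+s)_n}{(k+2)_n(k+2-s)_n},\qquad h_s:=h_{s,0}.
\]
These three types of terms also occur in~\cite{BM2}. For $s\in\{\frac13,\frac23\}$ let
\[
  F_s:={}_2F_1\bigl(-\tfrac12,s-\tfrac12;1-s;16z\bigr),\qquad
  F_{s,k}:=z^{-k-1}{}_2F_1\bigl(-k-\tfrac12,s-k-\tfrac12;1-s;16z\bigr).
\]
The coefficient of $z^n$ in $F_{s,k}$ is nonzero for $n\geq-k-1$, and it is a constant multiple
of $h_{s,k}(n)$ for $n\geq0$. We have the tetrahedral evaluations (cf.~\cite{Vid,BKR})
\[
  F_{1/3}=\beta+2\alpha,\qquad F_{2/3}=\beta+\alpha/2 .
\]
They are checked by inserting the right sides into
$\theta(\theta-s)F=16z(\theta-\frac12)(\theta+s-\frac12)F$. The first one, combined with
$\gamma=2\alpha+\beta$, is~\eqref{gessel}.

These two differential equations are irreducible, since none of $-\frac12$, $s-\frac12$,
$\frac32-s$, $\frac32-2s$ is an integer. Modulo~$\Z$, their exponents are $0,s$ at $z=0$ and at
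$z=\frac1{16}$, and $\frac12,\frac12+s$ at infinity. In particular their monodromy
representations $V_{1/3}$ and $V_{2/3}$ are not isomorphic. The space
$\cM_s:=\Q(z)F_s+\Q(z)F_s'$ has dimension~$2$, and the branches of each of its nonzero elements
span a copy of~$V_s$. It contains $F_{s,k}$, by the contiguous relations. Counting dimensions,
\[
  \sqrt{1+4p}\,\Q(p)=\cM_{1/3}\oplus\cM_{2/3}.
\]
We write $H=H_{1/3}+H_{2/3}$ accordingly. The projections are the isotypic projections of a
finite monodromy group, so $H_s$ is a $\C$-linear combination of branches of~$H$. The next proof
is Riemann's classical count of exponents.

\begin{lemma}\label{odd}
  Let $H\in\cO_\od$ and $k\geq0$. Suppose that all branches of $H$ are $O(|z|^{-k-1})$ at $0$ and
  $O(|z|^{-1/2})$ at infinity. Then, for $s=\frac13,\frac23$, there is a polynomial $P$ over $\Q$
  with $H_s=P(\theta)F_{s,k}$.
\end{lemma}
\begin{proof}
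  Let $d:=2k+2-3s\in\N$. By interpolation, choose $P$ of degree at most $d$ such that
  $E:=H_s-P(\theta)F_{s,k}\in z^{d-k}\Q[[z]]$. The branches of $H_s$ satisfy the two assumed
  bounds and are bounded near every other point. The same holds for $P(\theta)F_{s,k}$, because
  $F_{s,k}$ has the exponents $-k-1,s-k-1$ at~$0$, the exponents $0,d+s$ at~$\frac1{16}$, and the
  exponents $\frac12,\frac12+s$ at infinity.

  Suppose $E\neq0$. Its branches span a copy of $V_s$. This space has a basis of orders at least
  $d-k,s-k-1$ at~$0$, one of orders at least $0,s$ at~$\frac1{16}$, and one of orders at least
  $\frac12,\frac12+s$ at infinity. So its Wronskian has orders at least $-2s$, $s-1$ and $s+2$ at
  these points, and no other poles. These orders have a positive sum. That is impossible, since a
  power of the Wronskian is a nonzero rational function.
\end{proof}

Every $H\in\cO_\od$ satisfies the hypotheses after division by a power of~$z$, for some~$k$.
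Hence the coefficient sequence of $H_s$ lies in $\Q(n)h_s$. It is nonzero if $H_s\neq0$, as $H_s$
is then not a Laurent polynomial.

\subsection{The component without closed form}

Let $\cC$ be the $\C(n)$-span of the coefficient sequences of the elements of $\cO_\ev$. It is
stable under the shift $n\mapsto n+1$.

\begin{lemma}\label{even}
  The space $\cC$ has dimension at most~$2$ and contains no hypergeometric term.
\end{lemma}
\begin{proof}
  For $H\in\cO_\ev$ we have $[z^n]H=\Res_{p=0}z^{-n}H\,dz/z$, and the form $H\,dz/z$ has poles
  only at $p=0,-1,-\frac14,\infty$. At each of these points $dz/z$ has a simple pole. So the
  relations $\Res z^{-n}(d\varphi-n\varphi\,dz/z)=0$ reduce, over $\Q(n)$, all poles to simple
  ones. The forms with at most simple poles at four points make up a space of dimension~$3$, and
  $dz/z$ gives the zero sequence. Hence $\dim\cC\leq2$.

  Suppose $h\in\cC$ is hypergeometric. The trace to $\C(z)$ of an element of $\cO_\ev$ is a
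  Laurent polynomial. So, after multiplying $h$ by a polynomial, we may assume that it is the
  coefficient sequence of a nonzero $H\in\C(p)$ of trace zero. The monodromy group permutes the
  four branches of $p$ transitively, and a loop around $\frac1{16}$ acts as a $3$-cycle. The
  action is therefore doubly transitive. Thus the branches of $H$ span the irreducible
  representation of dimension~$3$, in which the vectors fixed by that loop have codimension~$2$.

  On the other hand, the recurrence for $h$ shows that $H$ is annihilated by a nonzero operator
  $A(\theta)-zB(\theta)$ with polynomials $A,B$. Its leading coefficient has at most a simple
  zero at $\frac1{16}$. For such an operator, the solutions holomorphic at that point have
  codimension at most~$1$, see \cite[Section~2]{BH}. This is a contradiction.
\end{proof}

We will see that $g$ always has a decomposition
\begin{equation}\label{four}
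  g=g_0+g_{1/3}+g_{2/3}+g_*,\qquad g_s\in\C(n)h_s,\quad g_*\in\cC .
\end{equation}

\begin{lemma}\label{count}
  Suppose that exactly $r$ of the components $g_0,g_{1/3},g_{2/3}$ in \eqref{four} are nonzero.
  If $g_*=0$, then $g$ has order $r$ and is a sum of $r$, but not of fewer, hypergeometric terms.
  If $g_*\neq0$, then $g$ has order $r+2$ and has no closed form.
\end{lemma}
\begin{proof}
  Regard the four spaces as modules over the ring of recurrence operators with coefficients in
  $\C(n)$. By Lemma~\ref{even}, $\cC$ is simple of dimension $2$ if it is nonzero. The modules
  $\C(n)h_s$ are pairwise nonisomorphic, since $h_s(n)\asymp16^nn^{2s-3}$. So the module generated
  by $g$ is the direct sum of those in which $g$ has a nonzero component. Its dimension is the
  order of~$g$. If $g$ is a sum of $m$ hypergeometric terms, this module lies in a sum of $m$
  modules of dimension~$1$, which forces $g_*=0$ and $m\geq r$.
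\end{proof}

\section{A Faber-Style Approach}

We now give the point $(i,j)$ the \emph{wedge coordinates} $(a,b):=(i-j,j+1)$. Gessel walks
become walks with steps north, south, east and west in the wedge $b>0$, $a+b>0$. The axis, the
slant and the diagonal become $a+b=1$, $a=b$ and $a=0$.

For $a,b\in\Z$, let $e_{a,b}$ be the polar part of $x_1^{-a}x_2^{-b}$. Then $e_{a,b}=0$ if
$a+b\leq0$, $e_{a,b}(-\ell)=e_{b,a}$, and $t^{a+b}e_{a,b}\in\ell\,\Q[z][\ell]$. To a point $u$
with wedge coordinates $(a,b)$ we attach an even and an odd polynomial in~$\ell$:
\[
  \lambda_u:=e^+_{a,b}-e^+_{a,-b},\qquad \mu_u:=e^-_{a,b}-e^-_{a,-b}+2e^-_{-a,b}.
\]
Observe that
\begin{equation}\label{vanish}
  \lambda_u=0\ \text{ on the axis},\qquad \mu_u=0\ \text{ on the slant}.
\end{equation}

\subsection{Moving the endpoint}

Let $\langle\varphi\rangle:=\Res_{\ell=\infty}\varphi\,\omega$, where
\[
  \omega:=\frac{dx_1}{t\,x_1(1/x_2-x_2)}=\frac{d\ell}{2z(1/x_1-x_1)(1/x_2-x_2)}
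  \in\ell^{-2}\Q[z][[\ell^{-2}]]\,d\ell .
\]
Thus $\langle\varphi\rangle=0$ if $\varphi$ is even or has no polar part.

\begin{lemma}\label{endpoint}
  Let $R\in\F[[x]]$ and $S\in\F[[y]]$, and expand $1/K$ in $\F[[x,y]]$. If $(i,j)$ has wedge
  coordinates $(a,b)$, then
  \[
    -[x^iy^j]\frac{R+S}K=\bigl\langle R\,(e_{a,b}-e_{a,-b})+S\,e_{-a,b}\bigr\rangle .
  \]
\end{lemma}
\begin{proof}
  Call the right side $c(a,b)$. Since $t(x_1+1/x_1+x_2+1/x_2)=1$, it equals $t$ times the sum of
  its four neighbours. It vanishes for $b=0$, $a\geq0$. It also vanishes for $a+b=0$, $b\geq0$,
  because $Se_{b,b}$ is even. So for $C:=\sum_{i,j\geq0}c(i-j,j+1)x^iy^j$, no monomial of $KC$ is
  divisible by~$xy$. It remains to check that $tC(x,0)=R+S(0)$ and $t(1+y)C(0,y)=R(0)+S$. In
  doing so we may replace each $e_{a,b}$ by $x_1^{-a}x_2^{-b}$.

  For $j=0$, the definition of $\omega$ shows that $R$ contributes $[x^i]R$ to $tc(i,1)$, while
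  $S$ contributes $S(0)$ if $i=0$ and nothing otherwise. For $i=0$, $R$ contributes $(-1)^jR(0)$
  to $tc(-j,j+1)$, because $x_1/x_2=-1$ at $\ell=\infty$. The contribution of $S$ is
  \[
    t\langle Sy^{-j-1}x_1\rangle=\tfrac12t\langle Sy^{-j-1}(x_1-x_2)\rangle=[y^j]\frac S{1+y},
  \]
  because $t(x_1-x_2)\omega=dy/(1+y)$ and $y=x_1x_2$ has a double zero at $\ell=\infty$.
\end{proof}

\subsection{Moving the starting point}

Let $\Pi\in\ell\,\F[\ell]$. There is a polynomial $\Phi$, unique up to an additive constant, for
which $\Phi(w_+)$ has polar part~$\Pi$. This is the classical construction of Faber polynomials.
By \eqref{cub}, the sum $\Phi(w_+)+\Phi(w_-)+\Phi(w_0)$ is a polynomial in $\ell^2$, and its polar
part is $2\Pi^+$. We fix the constant so that the sum equals $2\Pi^+$, and put
\[
  \varphi_\Pi:=\Phi(w_+)-\Pi\in\F[[\ell^{-1}]],\qquad
  \cB(\Pi,\Pi'):=\langle\varphi_\Pi\,\Pi'\rangle .
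\]
(From here on, a prime only marks a second object.) Then $\Phi(w_0)=-2\varphi_\Pi^+$. By
Section~\ref{roots}, the coefficient of $\ell^{-r}$ in $\varphi_{\ell^m}$ is a form of degree
$m+r$ in $\alpha,\beta$. Consequently $\cB(\ell^m,\ell^{m'})\in\Q[z,\alpha,\beta]$, and
\begin{equation}\label{parity}
  \cB(\ell^m,\ell^{m'})\in\cO_\od\ \text{ if $m+m'$ is even},\qquad
  \cB(\ell^m,\ell^{m'})\in\cO_\ev\ \text{ if $m+m'$ is odd}.
\end{equation}

In wedge coordinates, let $G_0(u,v)$ be the generating function of all unrestricted walks to $v$
from the images of $u$ under the eight symmetries of the square, each counted with the
determinant of the symmetry as its sign. The device of subtracting one third of such a sum is
due to Bousquet-M\'elou~\cite{BM2}.

\begin{lemma}\label{formula}
  Modulo $\Q[t^{\pm1}]$, we have
  $G(u,v)\equiv\frac13G_0(u,v)+\cB(\lambda_u-\frac13\mu_u,\ \lambda_v+\mu_v)$.
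\end{lemma}
\begin{proof}
  Write $[a,b]:=x^a(xy)^b$. For a point $u$ of the wedge this is the monomial in~\eqref{kernel}.
  Extend $[a,b]\mapsto Q_u$ linearly to a map $\sigma\mapsto Q_\sigma$ on $\Q[x,y]$, sending the
  powers of $x$ and of $y$ to zero. Then $KQ_\sigma=\sigma-R-S$ for some $R\in\Q[[x,t]]$ and
  $S\in\Q[[y,t]]$.

  Suppose that $\sigma\doteq A+B$ with $A\in\Q[t^{\pm1},x^{\pm1}]$ and
  $B\in\Q[t^{\pm1},y^{\pm1},(1+y)^{-1}]$. If $-\Pi$ is the sum of the polar parts of $A$ and~$B$,
  we say that $\sigma$ has \emph{type}~$\Pi$. Using $\ell^2\doteq\Lambda$, we can move the polar
  part of $B$ into~$A$, so assume that $B$ has none. By Lemma~\ref{const}, the invariant
  $(R-A,B-S)$ differs from $\Phi(w)$ by a constant. Hence
  \[
    R+S=(A+\Pi+\varphi_\Pi)+(B+2\varphi_\Pi^+),
  \]
  where the first bracket is read as a series in $x$ and the second as a series in~$y$. Now
  $\sigma$, $A+\Pi$, $B$ and $1/K$ lie in $\Q[t^{\pm1}][[x,y]]$. So by Lemma~\ref{endpoint}, the
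  coefficient of $Q_\sigma$ at a point $v$ with wedge coordinates $(a,b)$ is congruent to
  \begin{equation}\label{coef}
    \langle\varphi_\Pi(e_{a,b}-e_{a,-b})+2\varphi_\Pi^+e_{-a,b}\rangle=\cB(\Pi,\lambda_v+\mu_v).
  \end{equation}

  Since $xy+1/(xy)\doteq1/t-x-1/x$, the sum $X_{a,b}:=[a,b]+[a,-b]$ is equivalent under $\doteq$
  to an element like~$A$. Its polar part is $e_{-a,-b}+e_{-a,b}$. The sum
  $Y_{a,b}:=[a,b]+[-b,-a]=y^b(x^{a+b}+(xy)^{-a-b})$ is symmetric in $x$ and $1/(xy)$, which have
  product $1/y$ and sum $\doteq1/(t(1+y))$. So it is equivalent to an element like~$B$.
  Evaluation at the zero $(1/x_1,x_1x_2)$ of $K$ shows that its polar part is $2e^+_{a,-b}$.

  Let $0\leq c\leq d$, $E:=e_{c,d}$ and $E':=e_{-c,d}$. Then
  \begin{align*}
    \sigma_1&:=[d,c]+[c,d]=X_{d,c}-Y_{d,-c}+X_{c,d}
      &&\text{has type }\ 2E^+-E'^+-E'^-,\\
    \sigma_2&:=[c,d]+[-c,d]=Y_{c,d}-X_{-d,c}+Y_{-c,d}
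      &&\text{has type }\ E^+-E^-+E'^+-E'^-.
  \end{align*}
  Put $\sigma_0:=[d,c]-[c,d]+[-c,d]$. Every $u$ occurs, for some $c$ and $d$, in the table
  \begin{equation}\label{table}
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l|l|l}
    \text{monomial of }u & \lambda_u & \mu_u\\\hline
    {[d,c]}=\frac13(\sigma_0+2\sigma_1-\sigma_2) & E^+-E'^+ & E'^--E^-\\
    {[c,d]}=\frac13(-\sigma_0+\sigma_1+\sigma_2) & E^+ & E^-+2E'^-\\
    {[-c,d]}=\frac13(\sigma_0-\sigma_1+2\sigma_2) & E'^+ & 2E^-+E'^-
  \end{array}
  \end{equation}
  In each row, the part made of $\sigma_1$ and $\sigma_2$ has type $\lambda_u-\frac13\mu_u$, and
  \eqref{coef} applies to it. The part $\pm\frac13\sigma_0$ contributes $\frac13G_0(u,v)$. Indeed,
  $G_0(u,\cdot)$ vanishes on both boundary rays of the wedge, and its signed starting points
  inside the wedge are those of $\pm\sigma_0$.
\end{proof}

We split the last term of Lemma~\ref{formula} according to~\eqref{parity}. Reversing walks shows
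that $G$ and $G_0$ are symmetric in $u$ and~$v$. So, modulo $\Q[t^{\pm1}]$, the part in
$t^\epsilon\cO_\ev$ may be replaced by its symmetrization. With
$\cE(\lambda,\mu):=\frac12\cB(\lambda,\mu)-\frac16\cB(\mu,\lambda)$, we obtain
$G\equiv\frac13G_0+G_\od+G_\ev$, where
\begin{equation}\label{split}
  G_\od:=\cB(\lambda_u,\lambda_v)-\tfrac13\cB(\mu_u,\mu_v)\in t^\epsilon\cO_\od,\qquad
  G_\ev:=\cE(\lambda_u,\mu_v)+\cE(\lambda_v,\mu_u)\in t^\epsilon\cO_\ev .
\end{equation}
There are $\binom N{(N+a+b)/2}\binom N{(N+a-b)/2}$ unrestricted walks of length $N=2n+\epsilon$
and displacement $(a,b)$, and this is a rational multiple of~$h_0(n)$. This proves~\eqref{four}:
$g_0$ comes from $G_0$, the components $g_{1/3},g_{2/3}$ from $G_\od$, and $g_*$ from~$G_\ev$.

The series $G_0$ vanishes if $u$ or $v$ is fixed by a reflection. Otherwise, by the reflection
principle, $\pm G_0$ counts the walks between two points of the octant $a>b>0$. Hence
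\begin{equation}\label{g0}
  g_0\neq0\iff\text{neither $u$ nor $v$ is on the slant or the diagonal.}
\end{equation}

\section{Passing to Another Branch}

\subsection{Expanding at $p=-1$}

Let $\iota:=\sqrt{-3}$. Near $p=-1$ write $p=-1+3q$ and $\sqrt{1+4p}=\iota\sqrt{1-4q}$. Then
$z=\kappa^3$ for a local parameter $\kappa=q+3q^2+O(q^3)$, and $\alpha,\beta$ become power series
in~$\kappa$. Congruences in this subsection are modulo~$\kappa^3$. Put
\[
  \eta:=\kappa+3\kappa^2\equiv q+6q^2,\qquad \rho:=\frac{-1-\iota}2,\qquad
  \zeta:=\Bigl(\frac{\ell+1}{\ell-1}\Bigr)^{1/3}=1+\frac2{3\ell}+\cdots .
\]
For $\chi\in\{\zeta,\rho\zeta,\rho^2\zeta\}$, the series $\xi=1+\chi+\chi^{-1}$ are the three
roots of
\begin{equation}\label{xi}
  \xi^2(\xi-3)=4/(\ell^2-1).
\end{equation}
The following formula was suggested by the Fourier expansion of the Weierstrass $\wp$-function,
but it can be verified directly.

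\begin{lemma}\label{cusp}
  Let $W(\xi):=\frac2\iota\bigl(\frac16+\xi^{-1}+\eta\xi-\eta^2\xi^2\bigr)$. Then
  $w_0\equiv W(\xi)$ for $\chi=\zeta$, and $w_+\equiv W(\xi)$ for $\chi=\rho\zeta$.
\end{lemma}
\begin{proof}
  The first three power sums of the roots of \eqref{cub} are $2\alpha+\beta$,
  $2\alpha^2+\beta^2+2\ell^2$ and $2\alpha^3+\beta^3$. Expanding in~$q$, we find that they are
  congruent to
  \[
    \frac{1+6\eta-18\eta^2}{\iota},\qquad 2\ell^2-\frac{19+84\eta}9,\qquad
    -\frac{1+234\eta+54\eta^2}{27\iota}.
  \]
  The power sums of the roots of \eqref{xi} with exponents $-3,\dots,2$ are $\frac34(\ell^2-1)$,
  $-\frac32(\ell^2-1)$, $0$, $3$, $3$, $9$. They yield the same three expressions for the power
  sums of the series $W(\xi)$. So these series solve \eqref{cub} modulo~$\kappa^3$. The constant
  term of $W(\xi)/\ell$ is $0$ for $\chi=\zeta$ and $1$ for $\chi=\rho\zeta$, which identifies the
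  roots.
\end{proof}

Modulo $z$ we have $\omega\equiv2\,d\ell/(1-\ell^2)=3\,d\zeta/\zeta$. For
$\Pi\in\ell\,\Q[\ell]$ define
\[
  \hat\Pi(s):=3\Res_{\ell=\infty}\Pi\,\zeta^{3s}\,d\zeta/\zeta .
\]
This is a polynomial in~$s$. It is odd if $\Pi$ is even, and even if $\Pi$ is odd.

\begin{lemma}\label{expand}
  Let $\Pi,\Pi'\in\ell\,\Q[\ell]$ and $\Sigma:=\hat\Pi\hat\Pi'$. If $\Pi$ is even and $\Pi'$ is
  odd, then
  \[
    \cE(\Pi,\Pi')\equiv\mathrm{const}
      +\tfrac13\Bigl(\Sigma(\tfrac13)\kappa+\bigl(\Sigma(\tfrac13)+\Sigma(\tfrac23)\bigr)\kappa^2\Bigr).
  \]
  If both are even or both are odd, then
  \[
    \cB(\Pi,\Pi')\equiv\mathrm{const}
      +\tfrac\iota3\Bigl(\Sigma(\tfrac13)\kappa+\bigl(\Sigma(\tfrac13)-\Sigma(\tfrac23)\bigr)\kappa^2\Bigr).
  \]
\end{lemma}
\begin{proof}
  Take $\chi=\rho\zeta$, so that $\xi$ is a local parameter at $\ell=\infty$. The polynomial
  $\Phi$ attached to $\Pi$ has coefficients in $\Q[\alpha,\beta]$, so we can write
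  $\Phi(W(\xi))\equiv\sum_rc_r(\xi^{-1}+\eta\xi-\eta^2\xi^2)^r$. The part
  $\sum_{r\geq1}\pi_r\xi^{-r}$ of this Laurent polynomial is the principal part of~$\Pi$, and so
  does not depend on~$\kappa$. We have $\pi_1=c_1+3\eta c_3+O(\eta^2)$ and $\pi_2=c_2+O(\eta)$.
  The part with positive powers of $\xi$ is therefore
  \[
    c_1(\eta\xi-\eta^2\xi^2)+c_2\eta^2(\xi^2-2\xi)+3c_3\eta^2\xi
    \equiv(\kappa+\kappa^2)\pi_1\xi+\kappa^2(\pi_2-\pi_1)(\xi^2-2\xi).
  \]
  Here $\xi^2-2\xi=1+\chi^2+\chi^{-2}$. For $m=1,2$, the sum of $\chi^m+\chi^{-m}$ over the three
  values of $\chi$ is zero. So the normalization of $\Phi$ gives
  \[
    \varphi_\Pi\equiv(\text{a series free of }\kappa)
      +(\kappa+\kappa^2)\pi_1(\chi+\chi^{-1})+\kappa^2(\pi_2-\pi_1)(\chi^2+\chi^{-2}).
  \]
  The numbers $\pi_1=\Res\Pi\,d\xi$ and $\pi_2-\pi_1=\Res\Pi\,(\xi-1)\,d\xi$ equal
  $\Res\Pi\,(\chi^m-\chi^{-m})\,d\zeta/\zeta$ for $m=1$ and $m=2$. Hence
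  $\cB(\Pi,\Pi')\equiv\mathrm{const}+(\kappa+\kappa^2)b_1+\kappa^2b_2$, where
  \[
    b_m=\tfrac13\bigl(\rho^m\hat\Pi(\tfrac m3)-\rho^{-m}\hat\Pi(-\tfrac m3)\bigr)
        \bigl(\rho^m\hat\Pi'(\tfrac m3)+\rho^{-m}\hat\Pi'(-\tfrac m3)\bigr).
  \]
  Now $\rho^m+\rho^{-m}=-1$ and $\rho^m-\rho^{-m}=(-1)^m\iota$. So $b_m$ is $\Sigma(m/3)$ times
  $\frac13$ if $(\Pi,\Pi')$ is (even, odd), times $-1$ if it is (odd, even), and times
  $(-1)^{m+1}\iota/3$ if the parities agree.
\end{proof}

\subsection{Weights and symbols}

If $t^m\Pi\in\ell\,\Q[z][\ell]$ has the value $\Pi_0$ at $z=0$, we say that $\Pi$ has
\emph{weight}~$m$ and \emph{symbol}~$\hat\Pi_0$. In a sum of bilinear terms such as those
in~\eqref{split}, add the two weights of each term. These totals have the same parity. Keep the
terms with the largest total~$m$, replace each by the product of its two symbols, and call the
result the \emph{leading symbol}~$\Sigma$. After multiplication by $t^m$, everything omitted is
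$O(\kappa^3)$, so Lemma~\ref{expand} applies with this~$\Sigma$.

The expansion of a rational function of $z$ contains only powers $\kappa^r$ with $3\mid r$. That
of an element of $\cM_s$ contains only powers with $r\equiv0$ or $r\equiv3s\pmod 3$. This gives
two tests.
\begin{itemize}
\item[(E)] For the leading symbol of $G_\ev$: if $\Sigma(\frac13)\neq0$ or
  $\Sigma(\frac23)\neq0$, then $g_*\neq0$.
\item[(O)] For the leading symbol of $G_\od$: if $\Sigma(\frac13)\neq0$, then $g_{1/3}\neq0$.
  If $\Sigma(\frac13)\neq\Sigma(\frac23)$, then $g_{2/3}\neq0$.
\end{itemize}

With $Z=\zeta^3$ we have $(1-\ell)/2=-1/(Z-1)$ and $(1+\ell)/2=Z/(Z-1)$. So, for $(a,b)$ in the
wedge, $e_{a,b}$ has weight $a+b$ and symbol
\[
  \hat e_{a,b}(s)=(-1)^a\Res_{Z=1}\frac{Z^{b-1+s}\,dZ}{(Z-1)^{a+b}}=(-1)^a\binom{b-1+s}{a+b-1}.
\]
Explicitly,
\begin{equation}\label{sym}
  (a+b-1)!\;\hat e_{a,b}(s)=
  \begin{cases}
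    \displaystyle(-1)^a\prod_{r=1-a}^{b-1}(r+s) & (a\leq0),\\[3ex]
    \displaystyle-s\prod_{r=1}^{a-1}(r-s)\prod_{r=1}^{b-1}(r+s)
      =-\frac{\sin\pi s}{\pi}\,\Gamma(a-s)\Gamma(b+s) & (a>0).
  \end{cases}
\end{equation}
Let $\hat e^{\,\ev}$ and $\hat e^{\,\od}$ denote the even and odd parts with respect to~$s$. Then
$\lambda_u$ has weight $a+b$ and symbol $L_u:=\hat e^{\,\od}_{a,b}$, while $\mu_u$ has weight
$|a|+b$ and symbol
\[
  M_u:=\hat e^{\,\ev}_{a,b}\quad(a>0),\qquad M_u:=3\hat e^{\,\ev}_{0,b}\quad(a=0),\qquad
  M_u:=2\hat e^{\,\ev}_{-a,b}\quad(a<0).
\]
For $0<s<1$, the values $\hat e_{a,b}(\pm s)$ have opposite signs if $a>0$ and equal signs if
$a\leq0$. Thus
\begin{equation}\label{size}
  |\hat e^{\,\ev}_{a,b}(s)|<|\hat e^{\,\od}_{a,b}(s)|\quad(a>0),\qquad
  |\hat e^{\,\od}_{a,b}(s)|<|\hat e^{\,\ev}_{a,b}(s)|\quad(a\leq0).
\end{equation}

\begin{lemma}\label{signs}
  Let $u$ have wedge coordinates $(a,b)$, and let $0<s<1$.
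  \begin{enumerate}
  \item If $u$ is not on the axis, then $L_u(s)\neq0$ and $L_u(\frac23)/L_u(\frac13)>1$.
  \item If $u$ is not on the slant, then $M_u(s)\neq0$ and $M_u(\frac23)/M_u(\frac13)\geq1$.
    Equality holds only for $a=0$, $b\leq2$, that is, for $u=o$ and $u=(1,1)$.
  \item If $u$ is on neither, then $M_u(s)/L_u(s)$ has the sign $(-1)^{a+1}$ for $a<0$, and it
    exceeds $3$ for $a=0$. For $a>0$ it equals
    $(\varrho_b-\varrho_a)/(\varrho_b+\varrho_a)$, where
    $\varrho_m:=\prod_{r=1}^{m-1}\frac{r+s}{r-s}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The product in the first line of \eqref{sym} has degree $a+b-1$ and positive coefficients. In
  the second line, with $c=\min(a,b)$ and $d=\max(a,b)$, we have
  \[
    \Gamma(a-s)\Gamma(b+s)=\Gamma(c-s)\Gamma(c+s)\prod_{r=c}^{d-1}(r\pm s),
  \]
  the sign being that of $b-a$. The even part of the last product has positive coefficients. Its
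  odd part has coefficients of the sign of $b-a$. The even function $\Gamma(c-s)\Gamma(c+s)$ is
  strictly log-convex, hence strictly increasing on $[0,1)$. Finally
  $\sin\frac\pi3=\sin\frac{2\pi}3$. These facts give (1), (2) and the case $a<0$ of~(3). The case
  $a=0$ follows from~\eqref{size}, and the case $a>0$ from
  $\hat e_{a,b}(-s)/\hat e_{a,b}(s)=-\varrho_a/\varrho_b$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{order}}

Let $u$ and $v$ have wedge coordinates $(a,b)$ and $(a',b')$.

\begin{lemma}\label{star}
  We have $g_*=0$ if and only if $u$ and $v$ are both on the axis or both on the slant.
\end{lemma}
\begin{proof}
  In these two cases $G_\ev=0$, by \eqref{vanish} and~\eqref{split}. Assume that we are in
  neither. If $u$ is on the axis, then $G_\ev=\cE(\lambda_v,\mu_u)$. If $u$ is on the slant, then
  $G_\ev=\cE(\lambda_u,\mu_v)$. Both times, (E) applies by Lemma~\ref{signs}. By symmetry we may
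  now assume that neither point is on the axis or the slant. Then none of $L_u,M_u,L_v,M_v$
  vanishes on $(0,1)$.

  The two terms of $G_\ev$ have total weights $a+b+|a'|+b'$ and $|a|+b+a'+b'$. If these differ,
  (E) applies. Otherwise $a=a'<0$ or $a,a'\geq0$, and (E) applies unless
  \[
    M_u/L_u+M_v/L_v=0\qquad\text{at $s=\tfrac13$ and at $s=\tfrac23$}.
  \]
  By Lemma~\ref{signs}(3), this forces $a,a'>0$ and
  $\varrho_b/\varrho_a=\varrho_{a'}/\varrho_{b'}$ at both values of~$s$. Exchanging $u$ and $v$ if
  necessary, we have $a<b$ and $b'<a'$. The sums of $\artanh(s/r)$ over the integer intervals
  $I=[a,b-1]$ and $I'=[b',a'-1]$ then agree for both values of~$s$.

  Suppose $I\neq I'$. By positivity neither interval contains the other, so one of the nonempty
  sets $I\setminus I'$ and $I'\setminus I$ lies entirely to the left of the other. But
  $\artanh(2x)/\artanh(x)$ is strictly increasing on $(0,\frac12)$, because the quotients
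  $2^{2m+1}$ of the positive Taylor coefficients increase. So the ratio of the sums for
  $s=\frac23$ and $s=\frac13$ is different on the two sets, a contradiction.

  Hence $I=I'$, and the wedge coordinates of $u$ and $v$ are $(c,d)$ and $(d,c)$ with
  $1\leq c<d$. Here the terms of largest weight cancel exactly. Indeed, \eqref{table} gives
  \[
    G_\ev=3\,\cE(E^+,E'^-)-\cE(E'^+,E^-)-2\,\cE(E'^+,E'^-).
  \]
  The total weights are $2d$, $2d$ and $2d-2c$. So the leading symbol of this expression is
  $3\hat e^{\,\od}_{c,d}\,\hat e^{\,\ev}_{-c,d}-\hat e^{\,\ev}_{c,d}\,\hat e^{\,\od}_{-c,d}$. By
  \eqref{size} it has no zero in $(0,1)$, and (E) applies once more.
\end{proof}

It remains to examine $g_{1/3}$ and $g_{2/3}$, using (O) and Lemma~\ref{signs}.

\emph{Case 1: $u$ is on the axis.} Then $G_\od=-\frac13\cB(\mu_u,\mu_v)$. If $v$ is on the slant,
this is zero. Otherwise $g_{1/3}\neq0$, and $g_{2/3}\neq0$ unless $u=o$ and $v\in\{o,(1,1)\}$.
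In these two exceptions $g_{2/3}$ does vanish. This is because $G(o,o)=(F_{1/3}-1)/(2z)$ and
$G(o,(1,1))=(G(o,o)-1)/t-G(o,(1,0))$, where $(1,0)$ is on the slant.

\emph{Case 2: $u$ is on the slant and $v$ is not on the axis.} Then
$G_\od=\cB(\lambda_u,\lambda_v)$, and both components are nonzero.

\emph{Case 3: neither point is on the axis, the slant or the diagonal.} Again both components
are nonzero. If $a<0$ or $a'<0$, this is because $\Sigma=-\frac13M_uM_v$. If $a,a'>0$, then
$\Sigma=L_uL_v-\frac13M_uM_v$. Put $\psi_u(s):=\Gamma(a-s)\Gamma(b+s)$, and likewise for~$v$. By
\eqref{sym}, $\Sigma$ is a positive multiple of $\sin^2\pi s$ times the even part of
$\psi_u(s)\psi_v(s)+2\psi_u(s)\psi_v(-s)$. The latter function is positive and strictly convex on
$(-1,1)$, so $0<\Sigma(\frac13)<\Sigma(\frac23)$.

Inserting these cases, Lemma~\ref{star} and \eqref{g0} into Lemma~\ref{count} proves
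Theorems~\ref{main} and~\ref{order}.\qed

\section{Walks from the Origin to the Axis}

By the definition of $w_0$,
\begin{equation}\label{axis}
  G(o,(0,k))=H-\frac{(-1)^k(2k+1)}{2z},\qquad\text{where}\quad H:=\frac1{2z}[y^k]\frac{w_0}{1+y}.
\end{equation}

\subsection{Proof of the Petkov\v sek--Wilf conjecture}

By Section~\ref{roots}, $w_0=\sum_{r\geq0}C_r\Lambda^{-r}$, where $C_r$ is a form of degree
$2r+1$ in $\alpha,\beta$. Since $\Lambda^{-1}\in(y/z)\Q[[y,y/z]]$, the coefficient of $y^k$ in
$\Lambda^{-r}/(1+y)$ is a linear combination of $z^{-r},\dots,z^{-k}$. So $H$ satisfies the
hypotheses of Lemma~\ref{odd}. This proves the formula of Theorem~\ref{pw} for all $n\geq0$, with
$H_{1/3}$ and $H_{2/3}$ constant multiples of $A_k(\theta)F_{1/3,k}$ and $B_k(\theta)F_{2/3,k}$.

To find the degrees, let $z$ increase to $\frac1{16}$, so that $p\to\frac12$ and $t\to\frac14$.
By Gauss's connection formula, the nonholomorphic part of $F_{s,k}$ has order exactly $2k+2-2s$
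in $1-16z$. Each application of $\theta$ lowers this order by exactly~$1$. So we must show that
the least exponents of $1-16z$ in $H$ that lie in $\frac13+\Z$ and in $\frac23+\Z$ are $\frac43$
and~$\frac83$.

We transfer Lemma~\ref{cusp} from $p=-1$ to $p=\frac12$. In \eqref{R} we have
$c_1=2\alpha(\gamma-\alpha)^2$, whence
\[
  1-\frac{27c_1}{8\gamma^3}=\frac{(1-2p)^4(1+p)(1+4p)}{(1+8p+4p^2)^3}.
\]
So for $p$ near $\frac12$ there is a $\tilde p$ near $-1$, depending analytically on~$p$, with
the same value of $c_1/\gamma^3$ and with $\tilde p+1\asymp(1-2p)^4$. We mark the quantities at
$\tilde p$ by a tilde and put $\tau:=\gamma/\tilde\gamma$. By \eqref{R}, the difference
$\cR(\tau w)-\tau^2\tilde\cR(w)$ does not depend on~$w$. Hence an affine map with slope $\tau^2$
takes the critical values $0,(1\pm4\tilde t)^2$, which are near $0,1,1$, to the critical values
$(1+4t)^2,0,(1-4t)^2$, which are near $4,0,0$. It must take $0$ to $(1+4t)^2$. Therefore
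\[
  \bigl\{\tau^2(1+4\tilde t)^2,\ \tau^2(1-4\tilde t)^2\bigr\}=\bigl\{-(1+4t)^2,\ -16t\bigr\},
  \qquad
  w_0(\ell^2)=\tau\,\tilde w_0(\tilde\ell^2),\quad
  \tilde\ell^2:=\frac{\ell^2-(1+4t)^2}{\tau^2}.
\]
Taking the sum and the product in the first relation shows that $\tau$ and $\tilde z$ are
holomorphic functions of $z$ at~$\frac1{16}$, where $\tau^2=-4$. Since $1-16z\asymp(1-2p)^3$, it
follows that $\tilde\kappa$ is $(1-16z)^{4/3}$ times a nonvanishing holomorphic function of~$z$.

With $\ell^2=\Lambda$, the quantity $\tilde\ell^{-2}$ is a power series in $y$ without constant
term, whose coefficients are holomorphic at $z=\frac1{16}$. So all fractional exponents in $H$
come from powers of~$\tilde\kappa$. By Lemma~\ref{cusp}, the first candidates in the two classes
are $\frac43$ and~$\frac83$, and their coefficients are nonzero multiples of
\begin{equation}\label{lead}
  [y^k]\frac{\xi}{1+y}\qquad\text{and}\qquad[y^k]\frac{\xi(\xi-3)}{1+y}.
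\end{equation}
Here $\xi=3+O(y)$ solves \eqref{xi} for $\tilde\ell$ at $z=\frac1{16}$, that is,
$\xi^2(\xi-3)=64y(1+y)^2/(1-y)^4$. With $\phi:=\artanh\sqrt y$, the right side is
$4\sinh^24\phi$, so $\xi=1+2\cosh(8\phi/3)$. Consequently
\[
  \frac{\xi(\xi-3)}{1+y}=\frac{16\sqrt y\,\sinh(4\phi/3)}{(1-y)^2},\qquad
  \frac{\xi}{1+y}=\frac{1-y+2U(y)}{1-y^2},
\]
where $U$ is the even part, with respect to $\sqrt y$, of $(1+\sqrt y)^2e^{2\phi/3}$. The series
$\phi$ has nonnegative coefficients, those of $U$ are positive, and $[y]U>1$. So both numbers
in \eqref{lead} are positive for $k\geq1$. This proves Theorem~\ref{pw}.\qed

\subsection{Proof of Theorem \ref{new}}

Write $(1+4p)^{3/2}w_0=1+8p+4p^2+8p\nu$ and $m:=-y/(1+y)^2$. By \eqref{zp} and \eqref{axis},
\[
  P_k=(1+p)^{3k}(-1)^k[y^k]\frac{1+8p+4p^2+8p\nu}{1+y}.
\]
Since $\Lambda=(1+4m)(1+4z/m)$, Lemma~\ref{cubic} says that $\nu$ is the power series in $m$
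without constant term that solves
\[
  \nu\,(1+4m)\bigl(4p(1+p)^3+(1+4p)^3m\bigr)=m\,(1+\nu)\bigl((1+2p)^2+8p\nu\bigr)^2 .
\]
Dividing by $(1+p)^3$ shows that $\nu$ is a power series in $m/(1+p)^3$ over $\Q[p^{\pm1}]$. So
$P_k\in\Q[p^{\pm1}]$. As $w_0\in\Q[[y,z]]$, we also have $P_k\in\Q[[p]]$, so $P_k$ is a
polynomial.

Dividing the equation by $p^4$ instead gives $\nu=4m-4m(1+4m)/p+O(p^{-2})$ as $p\to\infty$,
coefficientwise in~$m$. For $r=0,1,2$ we have $(-1)^k[y^k]\,m^r/(1+y)=\binom{k+r}{2r}$. Hence
\[
  \frac{P_k}{(1+p)^{3k}}=4p^2+\left(8+32\binom{k+1}2\right)p
    +1-32\binom{k+1}2-128\binom{k+2}4+O(p^{-1}).
\]
The degree and the coefficient of $p^{3k}$ can be read off from this. That coefficient equals
$-3179$ for $k=9$, and its quotient by $k^4$ decreases with~$k$.\qed

\section{Conclusion}

Closed forms for Gessel walks have a single cause: one of the two polynomials $\lambda,\mu$
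vanishes at both ends of the walk. Gessel's product formula needs two more coincidences, namely
that the origin lies on a mirror of the square and that its symbol $M_o$ is constant.

One finer question is not settled here. If one of the points is $(j,j)$ with $j\geq1$, and the
other is on neither the axis nor the slant, we have shown that there is no closed form and that
the order is $2$, $3$ or~$4$, but not which of the three it is. Test~(O) is inconclusive for some
of these pairs, and they seem to require further terms of the expansion at $p=-1$.

\end{document}
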